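\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\on}{\operatorname}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\go}{\mathfrak o}
\newcommand{\gm}{\mathfrak m}
\newcommand{\gf}{\mathfrak f}
\newcommand{\bF}{\mathbf F}
\newcommand{\sN}{\mathsf N}
\newcommand{\sP}{\mathsf P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Ql}{\mathbb Q_\ell}
\newcommand{\Qlb}{\bar{\mathbb Q}_\ell}
\newcommand{\Sh}{\on{Sh}}
\newcommand{\Fl}{\on{Fl}}
\newcommand{\Spr}{\on{Spr}}
\newcommand{\Hom}{\on{Hom}}
\newcommand{\Ext}{\on{Ext}}
\newcommand{\End}{\on{End}}
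\newcommand{\Sym}{\on{Sym}}
\newcommand{\Aut}{\on{Aut}}
\newcommand{\Autb}{\underline{\on{Aut}}}
\newcommand{\Bun}{\on{Bun}}
\newcommand{\Bunb}{\underline{\on{Bun}}}
\newcommand{\Isom}{\on{Isom}}
\newcommand{\Four}{\on{Four}}
\newcommand{\Sw}{\on{Sw}}
\newcommand{\GL}{\on{GL}}
\newcommand{\RG}{\on{R\Gamma}}
\newcommand{\HH}{\on{H}}
\newcommand{\D}{\on{D}}
\newcommand{\pD}{{}^p\!\on{D}}
\newcommand{\dv}{\on{div}}
\newcommand{\HOM}{\mathcal Hom}
\newcommand{\END}{\mathcal End}
\newcommand{\iso}{\;\widetilde\to\;}
\newcommand{\wt}{\widetilde}
\newcommand{\Cotimes}{\mathbin{\hat\otimes}}
\DeclareMathOperator*{\hocolim}{hocolim}
\newcommand{\para}[1]{\par\medskip\noindent #1\ }
\newcommand{\Step}[1]{\par\smallskip\noindent{\bf Step #1.}}

\newtheorem{Lm}{Lemma}
\newtheorem{Pp}{Proposition}
\newtheorem{Cor}{Corollary}
\newtheorem{LmA}{Lemma}[section]
\newtheorem*{MGTh}{Main Global Theorem}
\theoremstyle{definition}
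\newtheorem{Def}{Definition}

\begin{document}
\title{Orthogonality of automorphic sheaves for $\GL(n)$:\\
arbitrary ramification and integral coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $U$ be a smooth curve in characteristic $p$. To every local system of rank
$n$ on $U$, with $\ell$-adic or $\ell$-torsion coefficients, we attach a Hecke
eigensheaf on the stack of vector bundles with a mirabolic level structure of
explicit depth. We show that the `scalar product' of two such sheaves is the
complex of functions on the derived scheme of isomorphisms between the two local
systems. Nothing is assumed about irreducibility, about ramification, or about
the primes $\ell\ne p$. In the unramified irreducible case we obtain Lysenko's
orthogonality relation without its hypothesis on the reduction modulo $\ell$.
\end{abstract}

\section*{Introduction}

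0.1. Behind the Fourier transform of Laumon \cite{L3} and Rothstein \cite{R}
there is an orthogonality relation: the cohomology of the tensor product of two
Hecke eigensheaves for $\GL(1)$, viewed as a sheaf on the square of the moduli
space of local systems, is the structure sheaf of the diagonal.

Lysenko \cite{Ly2} found an $\ell$-adic version for $\GL(n)$. Let $X$ be a smooth
projective connected curve over an algebraically closed field of characteristic
$p\ne\ell$. Let $R$ be the universal deformation ring of an irreducible
$\Qlb$-local system $E_0$ of rank $n$ on $X$, and $E_1,E_2$ the two resulting
local systems over $R\Cotimes R$. In essence, his theorem reads
\begin{equation}\label{old}
\RG_c(\Bunb^d_n,\ \Autb^d_{E_1^*}\otimes\Autb^d_{E_2})\iso R,
\end{equation}
where $\Bunb_n$ is the stack of vector bundles modulo scalar automorphisms. He
assumes the geometric Langlands conjecture for $\GL(n)$, and also that the
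reduction of $E_0$ modulo $\ell$ has only scalar endomorphisms. Thus (\ref{old})
concerns a neighbourhood of one irreducible unramified local system, with $\ell$
inverted.

\para{0.2.} We prove the relation for all local systems. Let $S\subset X$ be a
finite set, possibly empty, and $U=X-S$. Let $\Lambda$ be a local Artin ring of
$\ell$-adic or $\ell$-torsion coefficients (cf.\ Sect.~1.1). For a
$\Lambda$-local system $E$ of rank $n$ on $U$ put
$$
N(E)=\sum_{z\in S}(n+\Sw_zE)\,z,
$$
the Swan conductors being computed over the residue field. For a divisor
$N\ge N(E)$ with support $S$, let $\Bun_{n,N}$ classify rank $n$ bundles $L$ with
a nowhere vanishing map $\Omega^{n-1}|_N\to L|_N$. We construct a complex
$\Aut_E$ on $\Bun_{n,N}$, which is a Hecke eigensheaf with eigenvalue $E$
(Proposition~\ref{Pp_Aut}). Our Main Global Theorem (Sect.~5.1) says that
{\it for any two local systems $E_1,E_2$ of rank $n$ on $U$ and any integer $d$}
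\begin{equation}\label{new}
\RG_c(\Bun^d_{n,N},\ \Aut^d_{E_1^*}\otimes\Aut^d_{E_2})\iso
\cO(\Isom(E_2,E_1))_d .
\end{equation}
Here $\Isom(E_2,E_1)$ is the derived affine scheme of isomorphisms, that is, the
fibre at $(E_1,E_2)$ of the diagonal of the moduli stack of local systems. The
subscript selects the functions homogeneous of degree $d$. For example, if $E_1$
and $E_2$ are trivial and $U=\A^1$, the sum of (\ref{new}) over $d$ is
$\cO(\GL_n)$.

Apply (\ref{new}) to the universal deformation of any $E_0$ having only scalar
endomorphisms (Corollary~\ref{Cor_def}). If $S\ne\emptyset$, the scalar product is
$R$, placed in degree zero, however wild the ramification is. If $S=\emptyset$,
one gets a copy of $R$ in each even degree $\le0$, which reflects the scalar
automorphisms of bundles. Both statements hold also for $E_0$ with finite
coefficients, over the whole integral deformation ring. For irreducible
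$\ell$-adic $E_0$ on $X$ we deduce (\ref{old}), with no condition on the
reduction.

\para{0.3.} The conjecture assumed in \cite{Ly2} was proved by Frenkel, Gaitsgory
and Vilonen \cite{FGV} and Gaitsgory \cite{G1}; coefficients of odd characteristic
are treated in \cite{G2}. For $S=\emptyset$ and $\Qlb$-coefficients much more is
now known. The pairing in (\ref{new}) is a perfect pairing on automorphic sheaves
with nilpotent singular support \cite{AG2}. Gaitsgory and Raskin \cite{GR} proved
the categorical Langlands equivalence for these sheaves for $\GL(n)$, and
\cite{O1} completes their result for other groups under restrictions on $p$. That
case of (\ref{new}) is within the scope of these theories, and we claim no novelty
for it. They cover neither ramification nor torsion coefficients.

For $n=1$ the sheaf $\Aut_E$ comes from geometric class field theory with modulus.
For $n>1$, eigensheaves for various classes of tamely ramified local systems were
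constructed by Drinfeld \cite{Dr}, Heinloth \cite{He}, F\ae rgeman \cite{Fa} (in
characteristic zero), and in \cite{O2}. We know of no earlier calculation of the
scalar product in the ramified case for $n>1$.

We do not claim that $\Aut_E$ is perverse or cuspidal in general. Neither property
is used in the proof of (\ref{new}).

\para{0.4.} The starting point is Laumon's complex $\cK_E$ on the stack of bundles
with a section \cite{L1,L2}, formed from the extension of $E$ by zero. There are
two main points.

First, after imposing a transversality condition at one point of $S$, all the open
immersions in Laumon's tower of Fourier transforms become affine. The output is
then perverse for every $E$, and the vanishing theorem of \cite{G1} is not needed.
As in \cite{FGV}, descent of a perverse sheaf is detected by Euler
characteristics. These depend only on the wild ramification of $E$, so they can
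be computed from a cusp form by L.~Lafforgue's theorem \cite{Lf}.

Second, we pass to the limit along $L\mapsto L(x)$. This replaces the asymptotic
argument of \cite{Ly2}, which depends on cuspidality. The limit defines $\Aut_E$,
and on the spectral side it inverts the determinant. It is close in spirit to
Beilinson's spectral projector (cf.\ \cite{AG1}).

Our local Rankin-Selberg formula (Corollary~\ref{Cor_RS}) extends the one of
\cite{Ly1}, and we derive it from the Hecke property as in \cite[4.2]{Ly2}. The
cells in Sect.~2.3 are of the kind used by Ng\^o and Polo \cite{NP}.

\para{0.5.} Sect.~1 contains conventions and properties of Laumon's sheaf. In
Sect.~2 we prove the Hecke property of $\cK_E$, and in Sect.~3 we construct
$\Aut_E$. Sect.~4 deals with the right hand side of (\ref{new}), and Sect.~5 with
Main Global Theorem. Two appendices supply the facts about automorphic forms and
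Euler characteristics.

\section{$\Lambda$-sheaves and Laumon's sheaf}

1.1 The ground field $k$ is algebraically closed of characteristic $p>0$. We keep
the notation $X,S,U$, write $g$ for the genus and $\Omega$ for the canonical
bundle, and fix a point $x\in U$. Tate twists are trivialized.

Let $\kappa$ be a finite extension of $\mathbb F_\ell$ or of $\Ql$ containing the
$p$-th roots of unity. Put $\go=W(\kappa)$ in the first case and $\go=\kappa$ in
the second. Fix a nontrivial character $\psi:\Fp\to\go^*$, with Artin-Schreier
sheaf $\cL_\psi$. A {\it coefficient ring} is a local Artin $\go$-algebra
$\Lambda$ with residue field $\kappa$. A {\it local system} is a smooth
$\Lambda$-sheaf with free fibres. Sheaves over a complete local ring are
understood as projective systems over its Artin quotients.

We work in the unbounded derived category $\D(Y)$ of $\Lambda$-sheaves on a stack
$Y$; for infinite $\kappa$ this means $\Lambda$-modules in ind-constructible
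sheaves (cf.\ \cite{AG1}). If $Y$ is not quasi-compact, $\RG_c$ is the colimit over
quasi-compact open substacks. Apart from the colimits introduced in Sect.~3.5, our
complexes are bounded, constructible and of finite Tor-dimension. Any $K$ is a
successive extension of copies of $K\otimes\kappa$, so bounds on perverse degrees
may be checked over $\kappa$. We use three standard facts.
\begin{itemize}
\item[(P1)] If the fibres of $f$ have dimension $\le r$, then $f^*[r]$ and $f_![r]$
preserve $\pD^{\le0}$.
\item[(P2)] If $K_i\in\pD^{\le a_i}(Y)$, then $\RG_c(Y,K_1\otimes K_2)$ lives in
degrees $\le a_1+a_2$.
\item[(P3)] Let $i$ be a closed immersion with open complement $j$. If
$i^*A\in\pD^{<a}$ and $i^!B\in\pD^{>a}$, then $\Hom(A,B)=\Hom(j^*A,j^*B)$.
\end{itemize}

\para{1.2} Let $i:Z\to Y$ be the zero locus of a section of a vector bundle of rank
$r$. The Thom class gives the {\it Gysin map} $i_*i^*K[-2r]\to K$, natural in $K$.
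These maps are transitive. If $Y$ and $Z$ are smooth over a base, $Z$ has
codimension $r$, and $K$ comes from the base, then $i^*K[-2r]\to i^!K$ is an
isomorphism.

\para{1.3} Let $\Sh^d$ be the stack of torsion sheaves of length $d$ on $U$, and
$\dv:\Sh^d\to U^{(d)}$ the divisor map. The stack $\Sh^d$ is smooth of dimension
zero. The fibre $\Sh_D$ of $\dv$ is irreducible of dimension $-d$ and has finitely
many points, the open one being the cyclic module $\cO_D$.

For $\underline d=(d_1,\dots,d_m)$ with $d_i\ge0$ and sum $d$, let
$\Fl^{\underline d}$ classify flags of torsion sheaves whose successive quotients
have lengths $d_i$. It is smooth, and $\Fl^{\underline d}\to\Sh^d$ is proper and
small \cite{L1}. Let $\Spr^{\underline d}$ be the direct image of $\Lambda$.

For a local system $E$ of rank $m$, let $E^{(d)}$ be the sheaf of
$S_d$-invariants in the direct image of $E^{\boxtimes d}$ to $U^{(d)}$. Laumon's
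sheaf $\cL^d_E$ is the Goresky-MacPherson extension of $\dv^*E^{(d)}$ from the locus
of reduced divisors. Over the strict henselization of $U^{(d)}$ at $D$, both
sheaves depend functorially on the fibres of $E$ at the points of $D$ alone. We
call such constructions {\it local in $E$}. A choice of bases in these fibres
gives there
\begin{equation}\label{Spr}
\cL^d_E\iso\bigoplus_{\underline d}\Spr^{\underline d},\qquad
E^{(d)}\iso\bigoplus_{\underline d}\on{sum}_*\Lambda_{\prod U^{(d_i)}} .
\end{equation}
So $\cL^d_E$ commutes with extension of scalars, and its Verdier dual is
$\cL^d_{E^*}$.

Stratify $\Fl^{\underline d}\times_{\Sh^d}\Fl^{\underline d'}$ by the lengths
$m_{ij}$ of the bigraded pieces of the two flags. Each stratum maps to
$\prod\Sh^{m_{ij}}$ by an iterated vector bundle stack. Its rank is zero, because
the Euler form vanishes on torsion sheaves. Hence
\begin{equation}\label{St}
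\text{over each $D$, every component of every stratum has dimension $-d$.}
\end{equation}
In particular the fibre of $\Fl^{\underline d}$ over $T$ has dimension
$\le(\dim\Aut T-d)/2$, so that
\begin{equation}\label{semismall}
\cL^d_E|_{\Sh_D}\in\pD^{\le-d}.
\end{equation}
Part 1) of the next lemma is due to Laumon \cite{L1}; see \cite{G2} for modular
coefficients.

\begin{Lm}\label{Lm_Laumon}
1) For the natural maps
$\Sh^{d+e}\xleftarrow{\mathfrak p}\Fl^{d,e}\xrightarrow{\mathfrak q}\Sh^d\times\Sh^e$
we have $\mathfrak q_!\mathfrak p^*\cL^{d+e}_E\iso\cL^d_E\boxtimes\cL^e_E$,
extending the evident isomorphism for disjoint supports.

\noindent
2) The complex $\dv_!(\cL^e_{E'}\otimes\cL^e_E)$ lives in degrees $\le-2e$, and its
cohomology sheaf in degree $-2e$ is $(E'\otimes E)^{(e)}$.
\end{Lm}
\begin{proof}
Both claims are clear over reduced divisors. It remains to show that the complex
in 1) is the Goresky-MacPherson extension from that locus, and that the sheaf in
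2) is the non-derived direct image from it. This is local, so we may use
(\ref{Spr}).

In 1), stratify by the types of the flags induced on the subsheaf and on the
quotient. Each stratum is an iterated vector bundle stack of rank zero over some
$\Fl^{\underline d}\times\Fl^{\underline e}$. So our complex is a successive
extension of sheaves $\Spr^{\underline d}\boxtimes\Spr^{\underline e}$.

In 2), note that $\dv_!\Lambda$ on $U^{(m)}$ lives in even degrees $\le-2m$, since
each $\Aut T$ is an extension of a product of general linear groups by a connected
unipotent group. Its top cohomology sheaf is $\Lambda$, as one sees on the cyclic
locus. By the stratification above, the sheaf in question is a successive
extension of sheaves $\on{sum}_*\Lambda_{\prod U^{(m_{ij})}}$. These have the
required property, which is stable under extensions.
\end{proof}

\section{The complexes $\cK^d_E$ and their Hecke property}

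2.1 As in \cite{FGV,Ly2}, we subtract $n(n-1)(g-1)$ from the degree of a rank $n$
bundle. Let $\cM^d$ classify pairs $(L,s)$, where $L$ has rank $n$ and degree $d$,
and $s:\Omega^{n-1}\to L$ is any map, possibly zero. For $d\ge0$ let $\cQ^d$
classify
$$
0=L'_0\subset L'_1\subset\dots\subset L'_n=L'\subset L,\qquad
L'_i/L'_{i-1}\iso\Omega^{n-i},\qquad L/L'\in\Sh^d,
$$
with $L$ locally free. The projection $\beta:\cQ^d\to\Sh^d$ is smooth of relative
dimension $b_d=b_0+nd$. Let $\zeta:\cQ^d\to\cM^d$ remember $L'_1\subset L$, and let
$\mu:\cQ^d\to\A^1$ be the sum of the classes of $L'_{i+1}/L'_{i-1}$ in
$\HH^1(X,\Omega)$. For $P\in\D(\Sh^d)$ put
$$
\cK(P)=\zeta_!(\beta^*P\otimes\mu^*\cL_\psi)[b_d],\qquad \cK^d_E=\cK(\cL^d_E).
$$
From now on $E$ has rank $n$. The complex $\cK^d_E$ vanishes where $s$ has a zero
in $S$. Remembering also the divisor of $L/L'$, we get a complex $\wt\cK^d_E$ on
$\cM^d\times U^{(d)}$, local in $E$, whose direct image is $\cK^d_E$.

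Rescaling the isomorphisms $L'_i/L'_{i-1}\iso\Omega^{n-i}$ by $(-1)^{i-1}$ replaces
$\psi$ by $\psi^{-1}$ and commutes with all constructions below. We use this
without mention.

\para{2.2} Let $E'$ be a local system of any rank $m'$. Define
$\HH^e_{E'}:\D(\cM^{d+e})\to\D(\cM^d\times U^{(e)})$ as the direct image with compact
support whose fibres are
$$
\HH^e_{E'}(K)_{(L,s,D)}=
\RG_c\big(\{L^+\supset L:\dv(L^+/L)=D\},\ K_{(L^+,s)}\otimes(\cL^e_{E'})_{L^+/L}\big)[e(n-1)] ,
$$
with $L^+$ locally free. For $E'=\Lambda$ write $\HH^e$; then $\HH^1$ is the usual
Hecke functor. We construct a map
$$
h:\HH^e_{E'}(\cK^{d+e}_E)\to\cK^d_E\boxtimes(E'\otimes E)^{(e)}[e].
$$
The source is an integral over $L'_\bullet\subset L^+\supset L$. Restrict it to the
closed locus $L'\subset L$. The result is the direct image from
$\cQ^d\times U^{(e)}$ of a shift of $\mu^*\cL_\psi\otimes\cN$, where the {\it kernel}
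$\cN$ is the integral over $L^+$ of
$(\cL^{d+e}_E)_{L^+/L'}\otimes(\cL^e_{E'})_{L^+/L}$.

The stack of these $L^+$ is open in the stack of all coherent extensions of a
sheaf $T\in\Sh^e$ by $L$. The latter maps to the stack of extensions of $T$ by
$L/L'$, with fibres the affine spaces $\Ext^1(T,L')$ of dimension $ne$. So
Lemma~\ref{Lm_Laumon} gives
\begin{equation}\label{kernel}
\cN\to\beta^*\cL^d_E\boxtimes\dv_!(\cL^e_{E'}\otimes\cL^e_E)[-2ne]
\to\beta^*\cL^d_E\boxtimes(E'\otimes E)^{(e)}[-2e(n-1)],
\end{equation}
and this defines $h$.

\begin{Pp}\label{Pp_Hecke}
The map $h$ is an isomorphism. The same holds for $\wt\cK_E$, the divisor on the
left being the sum of the two divisors on the right.
\end{Pp}

A map obtained by restriction to $L'\subset L$, followed by a map of kernels, will
be called {\it elementary}. We compare such maps by the next lemma.

\begin{Lm}\label{Lm_rigid}
Let $G$ be a local system on a smooth variety $W$, or the sheaf
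$(E'\otimes E)^{(e)}$ on $W=U^{(e)}$. Let $\cN'$ be a complex on $\cQ^d\times W$
lying in $\pD^{\le(n-1)d}$ on each fibre over $\cQ^0\times U^{(d)}\times W$. Then a
map $\cN'\to\beta^*\cL^d_E\boxtimes G$ given over a dense open subset of
$U^{(d)}\times W$ extends uniquely.
\end{Lm}
\begin{proof}
Over the complement, $\cN'$ lies in perverse degrees $<b_d+\dim W$. By
(\ref{semismall}), so does the analogue of the target formed from the dual local
systems. Apply duality and (P3).
\end{proof}

The complex $\cN[2e(n-1)]$ satisfies this hypothesis. Indeed, on a fibre, $\cN$ is
the restriction to a closed subvariety of a convolution of two spherical complexes
on a product of affine Grassmannians. By (\ref{semismall}) they lie in
$\pD^{\le(n-1)(d+e)}$ and $\pD^{\le(n-1)e}$, and convolution is right exact because
it is stratified semismall \cite[\S4]{MV}. The same argument applies to all
kernels below.

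\para{2.3} {\it Proof of Proposition~\ref{Pp_Hecke}.}

\Step1 Fix $(L,s,D)$. The generic fibre of $L'_\bullet$, with its trivialized
graded pieces, will be called the {\it Whittaker datum}. It is recorded by the
Pl\"ucker maps $\Omega^{(n-1)+\dots+(n-i)}\to(\wedge^iL)(D)$, so by a point of an
affine space, and it determines $\dv(L^+/L')$. The map $h$ is a direct image of a
map of complexes on this affine space. So we may fix the Whittaker datum.

By (\ref{Spr}), up to a common shift, $h$ then becomes
\begin{equation}\label{hloc}
\RG_c(Y,\mu^*\cL_\psi)\to
\RG_c(Y_0,\mu^*\cL_\psi)\otimes(E'\otimes E)^{(e)}_D[-2e(n-1)].
\end{equation}
Here $Y$ classifies chains that go up from $L$ to $L^+$ in $m'$ steps and then down
to $L'$ in $n$ steps. The variety $Y_0$ classifies chains that go down from $L$ to
$L'$ in $n$ steps. The steps have arbitrary lengths. Both varieties are products of
varieties of chains of lattices at the points $z\in X$. At $z\in S$ they have the
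same factor, a point or the empty set.

\Step2 Let $t$ be a coordinate at $z\in U$. A splitting of the generic flag, with
the powers of $dt$, gives a basis $e_1,\dots,e_n$ over $k((t))$. Each lattice has a
basis
$$
f_j=t^{-\lambda_j}(e_j+c_je_{j-1}+\cdots),
$$
and we call $\lambda\in\ZZ^n$ its {\it position}. The lattice $L'$ has position $0$,
and its contribution to $\mu$ is $\pm\sum_j\on{Res}c_j\,dt$. Let $\lambda$ be the
position of $L$. As $s$ is regular, $\lambda_1\ge0$. Fix a basis of $L$ as above.

Consider a step between a lattice of position $\nu$ with basis $f$ and a sublattice
of position $\nu'$ with basis $f'$. By the Hermite normal form, the basis of the
earlier lattice in the chain determines a unique basis of the later one with
$$
f'_j=t^{\nu_j-\nu'_j}f_j+\sum_{i<j}b_{ij}f_i,\qquad b_{ij}\in k[t],
$$
where $\deg b_{ij}<\nu_i-\nu'_i$ for a step down and $\deg b_{ij}<\nu_j-\nu'_j$ for
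a step up. So the chains with prescribed positions form an affine space, whose
coordinates are the coefficients of the $b_{ij}$. Its dimension is
$\sum_i(n-i)\lambda_i+(n-1)e_z$, where $e_z$ is the multiplicity of $z$ in $D$.
Thus $Y_0$ is paved by cells of one dimension $\delta_0$, and $Y$ by cells of
dimension $\delta_1=\delta_0+(n-1)e$.

On a cell, $\mu$ is affine linear. A step contributes, up to sign, the sum over $j$
of the coefficients of $t^{\nu_{j-1}-\nu'_j-1}$ in $b_{j-1,j}$. The $j$-th term is
one of the coordinates if
$$
\nu'_{j-1}\le\nu'_j<\nu_{j-1}\quad\text{(step down)},\qquad
\nu'_j<\nu_{j-1}\le\nu_j\quad\text{(step up)},
$$
and is zero otherwise. Suppose that the later position is nondecreasing. Then the
step contributes zero if and only if $\nu_{j-1}\le\nu'_j$ for all $j$, that is,
$\nu/\nu'$ is a horizontal strip. In that case the earlier position is
nondecreasing too. Arguing backwards from $L'$, we see that $\mu$ is constant
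exactly on the cells all of whose steps are horizontal strips.

Hence both sides of (\ref{hloc}) are free modules placed in degree $2\delta_1$. Let
$s_\lambda$ be the Schur polynomial of $(\lambda_n,\dots,\lambda_1)$, taken to be
zero if this is not a partition. The number of cells of $Y_0$ at $z$ on which $\mu$
is constant is $s_\lambda(1^n)$. By Pieri's rule, the number for $Y$ is
$$
s_\lambda(1^n)\sum_{a_1+\dots+a_{m'}=e_z}\ \prod_i\binom{n+a_i-1}{a_i}
=s_\lambda(1^n)\binom{nm'+e_z-1}{e_z}.
$$
So the two sides have the same rank, and it suffices to prove surjectivity.

\Step3 Let $Y'\subset Y$ be the closed locus $L'\subset L$, and $Y''\supset Y'$ the
stack in which $L^+$ may have torsion. In degree $2\delta_1$, the map (\ref{hloc})
is the composite of
$$
\HH_c^{2\delta_1}(Y,\mu^*\cL_\psi)\to\HH_c^{2\delta_1}(Y',\mu^*\cL_\psi)\to
\HH_c^{2\delta_1}(Y'',\mu^*\cL_\psi)
$$
with an isomorphism given by Lemma~\ref{Lm_Laumon}. The first arrow is onto since
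$\dim Y\le\delta_1$. For the second, it suffices to show $\dim(Y''-Y')<\delta_1$.

Write the $n$-step chain as $L'=M_0\subset\dots\subset M_n=L^+$. Put
$L_i=M_i\cap L$ and $T_i=M_i/L_i\subset T=L^+/L$. We get a point $L_\bullet$ of $Y_0$
and two flags on $T$. Given these, a point of $Y''$ is a compatible system of maps
$\varphi_i:T_i\to L_\eta/L_i$, where $L_\eta$ is the generic fibre. The sheaf $L^+$
is torsion free if and only if $\varphi_n$ is injective. The targets of the
$\varphi_i$ are injective modules, so these systems form a vector space of dimension
$ne$. By (\ref{St}), $Y''$ is thus stratified by irreducible stacks of dimension
$\delta_0-e+ne=\delta_1$. We must show that each of them meets $Y'$.

Work at one point $z$, and choose $L_\bullet$ and the flags on $T$ generic. Then each
$T_i/T_{i-1}$ is cyclic, being a generic extension of cyclic modules. Each
$L_i/L_{i-1}$ is cyclic, since a generic Hermite matrix has corank $\le1$ modulo $t$.
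So $L/L_i$ has at most $n-i$ generators, and the image $V_i$ of $t^{-1}L_i$ in
$t^{-1}L/L$ has dimension $\ge i$.

We choose $\varphi_i$ inductively so that $T_i\to L_\eta/L$ is injective. If $T_i$
and $T_{i-1}$ have the same socle, any extension of $\varphi_{i-1}$ will do. If not,
the socle acquires one new vector $w$. The image of $w$ can be changed by any
element of $V_i$ without changing $\varphi_{i-1}$. The socle of $T_{i-1}$ has
dimension $\le i-1$, so we can send $w$ outside its image. \qed

\para{2.4} Let $\iota:\cM^d\to\cM^{d+n}$ send $(L,s)$ to $(L(x),s)$. It identifies
$\cM^d$ with the zero locus of the section $s(x)$ of a rank $n$ bundle.

\begin{Pp}\label{Pp_det}
There is an elementary isomorphism
$\alpha:\iota^*\cK^{d+n}_E\iso\cK^d_E\otimes\det E_x[n]$, which commutes with $h$. It
comes from an isomorphism for $\wt\cK_E$ that is local in $E$ and commutes with
extension of scalars.
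\end{Pp}
\begin{proof}
By (\ref{Spr}), the fibre of $\cL^n_E$ at $k_x^{\oplus n}$ lives in degrees
$\le n(n-1)$. Its top cohomology $\Delta$ is free of rank one, because only complete
flags contribute. If $L/L'$ is supported away from $x$, we get a map
$$
(\cL^{d+n}_E)_{L(x)/L'}\to(\cL^d_E)_{L/L'}\otimes\Delta[-n(n-1)].
$$
It extends to $\cQ^d$ by Lemma~\ref{Lm_rigid}. This defines $\alpha$, with $\Delta$
in place of $\det E_x$. The two composites of $\alpha$ and $h$ are elementary, and
their kernel maps agree when $\dv(L/L')$, $D$ and $x$ are disjoint. So they agree.

Apply Proposition~\ref{Pp_Hecke} with $E'=\Lambda^n$ and $D=nx$, and take the summand
of complete flags in (\ref{Spr}). We get
$h':\HH'(\cK^{d+n}_E)\iso\cK^d_E\otimes E_x^{\otimes n}[n]$, where $\HH'$ integrates
over complete chains from $L$ to $L^+$. The chains with $L^+=L(x)$ form a flag
variety, and integration over it gives $\pi:\HH'\to\iota^*$.

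For $d=0$, the kernel of $h'$ and of $\alpha\pi$ is the cohomology of a variety of
dimension $n(n-1)$. On its top cohomology, the kernel map of $h'$ is bijective by
Sect.~2.3. That of $\alpha\pi$ is onto, being a restriction to a closed subvariety.
So $\alpha\pi=\phi h'$ for a surjection $\phi:E_x^{\otimes n}\to\Delta$. For any $d$
the same equality of kernel maps then holds away from $x$, hence everywhere by
Lemma~\ref{Lm_rigid}.

Therefore $\alpha$ is surjective for each fixed Whittaker datum. It is bijective by
Step~2 of Sect.~2.3, since $s_{\lambda+(1,\dots,1)}(1^n)=s_\lambda(1^n)$. Finally,
$\phi$ is natural in $E_x$ and $\Lambda$. So $\Delta$ is an algebraic character of
$\GL(E_x)$ of degree $n$, that is, $\det E_x$.
\end{proof}

\para{2.5} Write $\langle K,K'\rangle=\RG_c(\cM^d,K\otimes K')$. Using $\psi^{-1}$
in the first factor, we view $\langle\cK(P),\cK^d_E\rangle$ as an integral over
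$\cQ^d\times_{\cM^d}\cQ^d$. Restriction to the diagonal, followed by the trace map
of $\beta$, gives a map natural in $P$,
$$
r_P:\langle\cK(P),\cK^d_E\rangle\to\RG_c(\Sh^d,P\otimes\cL^d_E).
$$

\begin{Cor}\label{Cor_RS}
Let $E'$ and $E$ have rank $n$. The direct image of $\wt\cK^d_{E'}\otimes\wt\cK^d_E$
from $\cM^d\times U^{(d)}\times U^{(d)}$ to $U^{(d)}\times U^{(d)}$ is
$(E'\otimes E)^{(d)}[2d]$, placed on the diagonal. This identification is local in
$E'$ and $E$. If $P=\cL^d_{E'}|_{\Sh_D}$, then $r_P$ is bijective in degree $-2d$.
\end{Cor}
\begin{proof}
Let first $d=0$. We integrate over pairs of flags on one bundle $L$. Consider the
locus where the flags, with their trivializations, agree exactly up to step $i<n$.
By Serre duality, the difference of the two functions $\mu$ is a nonconstant affine
linear function of the class of $L/L'_{i-1}$ in $\Ext^1(L/L'_i,\Omega^{n-i})$. It does
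not depend on the extension of $L/L'_{i-1}$ by $L'_{i-1}$. So this locus contributes
zero, and only the diagonal remains. It contributes
$\RG_c(\cQ^0,\Lambda)[2b_0]=\Lambda$.

For any $d$, the projection formula identifies our direct image with that of
$\cK^0\otimes\HH^d_{E'}(\wt\cK^d_E)[d]$. Apply Proposition~\ref{Pp_Hecke} and the
case $d=0$. By construction, the resulting isomorphism is, at $D$, the map $r_P$
followed by the one of Lemma~\ref{Lm_Laumon},~2).
\end{proof}

\section{Automorphic sheaves $\Aut_E$}

3.1 For an effective divisor $N$, let $\cB^d_N$ classify pairs $(L,v)$ with $L$ of
rank $n$ and degree $d$, and $v:\Omega^{n-1}|_N\to L|_N$ any map. It contains
$\Bun^d_{n,N}$ as an open substack. Let $\varrho:\cM^d\to\cB^d_N$ be the restriction
map, and put $r_d=d-n^2(g-1)-n\deg N$.

Call a coherent sheaf $L$ {\it $m$-good} if $\HH^1(X,L\otimes\Omega^{-j}(-D))=0$ for
$0\le j<n$ and all effective $D$ of degree $\le m$. This is an open condition. It
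passes to quotients, and a subsheaf of colength $i$ in an $(m+i)$-good bundle is
$m$-good. Over the $(\deg N)$-good locus, $\varrho$ is a torsor under a vector bundle
of rank $r_d$.

\begin{Pp}\label{Pp_descent}
Let $N\ge N(E)$ have support $S$, and let $C^d$ be the cone of
$\cK^d_E\to\varrho^!\varrho_!\cK^d_E$.

\noindent
1) For each $i\ge0$ we have $C^d\in\pD^{<-i}$ over the $(\deg N+30n+6i)$-good locus.

\noindent
2) If $S\ne\emptyset$, then $C^d=0$ over the $(\deg N+34n)$-good locus.
\end{Pp}

The proof occupies Sect.~3.2--3.4, where we may and do take $\Lambda=\kappa$. We use
that the Fourier transform on a vector bundle is a $t$-exact equivalence \cite{KL}.

Over the $0$-good locus of $\Bun_n$, the stack $\cM^d$ is a vector bundle. Over the
$(\deg N)$-good locus, the annihilator of $\Hom(\Omega^{n-1},L(-N))$ is a subbundle
$Z_N$ of its dual. We say that $K$ {\it has level $N$} if $\Four K$ is supported on
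$Z_N$, or equivalently if $K$ is a pull-back under $\varrho$. The transform of
$K\to\varrho^!\varrho_!K$ is the restriction map $\Four K\to(\Four K)|_{Z_N}$.

\para{3.2} Suppose given a point $\infty\in S$. Let $\cM^{d,\flat}$ classify triples
$(L,s,\gf)$, with $\gf$ a complete flag in the fibre $L_\infty$. Let $\cQ^{d,\flat}$
classify points of $\cQ^d$ with a flag $\gf$ opposite to $(L'_\bullet)_\infty$.
Define $\cK^\flat(P)$ on $\cM^{d,\flat}$ as the direct image with compact support
from $\cQ^{d,\flat}$ of
$$
\beta^*P\otimes\mu^*\cL_\psi[b_d+n(n-1)/2],
$$
and put $\cK^{d,\flat}_E=\cK^\flat(\cL^d_E)$. The opposite flags form an affine space,
so the direct image of $\cK^\flat(P)$ to $\cM^d$ is a shift of $\cK(P)$. Levels on
$\cM^{d,\flat}$ are defined as above, with $\gf$ as a parameter.

\begin{Lm}\label{Lm_exact}
Over the $0$-good locus, the functor $\cK$ is right $t$-exact, and $\cK^\flat$ is
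$t$-exact. (The first claim does not require $S\ne\emptyset$.)
\end{Lm}
\begin{proof}
Recall Laumon's tower \cite{L2}, \cite[\S3]{FGV}. Let $\cC_j$ be the stack of
$0$-good coherent sheaves $M$ of generic rank $j$. Let $V_j\to\cC_j$ be the vector
bundle with fibre $\Hom(\Omega^{j-1},M)$. Its dual $V_j^\vee$ classifies extensions
of $M$ by $\Omega^j$. The locus $V_j^0$ of injective maps is open in $V_j$ and in
$V^\vee_{j-1}$. Start from the shifted pull-back to $V_0^\vee$ of $P$, extended by
zero. For $j=1,\dots,n$, restrict to $V_j^0$, extend by zero to $V_j$, and apply the
Fourier transform if $j<n$. By base change the result is $\cK(P)$ on the locally free
locus. Each operation is right $t$-exact.

For $\cK^\flat$, require $M$ to be locally free at $\infty$, and add to $\cC_j$ a
complete flag $\gf$ in $M_\infty$. Replace $V_j^0$ by the open locus $W_j\subset V_j$
where $s(\infty)\notin\gf_{j-1}$. On it $s$ is injective, $M/s$ is locally free at
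$\infty$, and $\gf$ induces a flag in $(M/s)_\infty$. The resulting map
$W_j\to V^\vee_{j-1}$ is smooth of relative dimension $j-1$, and we use the shifted
pull-back along it in place of the restriction. The successive conditions say exactly
that $\gf$ is opposite to $(L'_\bullet)_\infty$, so the output is $\cK^\flat(P)$.

Now $W_j$ is the nonvanishing locus of a section of a line bundle on $V_j$. So its
inclusion is affine, and extension by zero is $t$-exact. The same holds for
$\Sh^d\subset\cC_0$.
\end{proof}

\para{3.3} The descent is first proved in the presence of three auxiliary points.

\begin{Lm}\label{Lm_level}
Let $\infty\in S$ and $N\ge N(E)+4n\infty$. Assume that $E$ is unramified at three
points of $S$. Then $\cK^{d,\flat}_E$ and $\cK^d_E$ have level $N$ over the
$(\deg N)$-good locus.
\end{Lm}
\begin{proof}
It suffices to treat $\cK^{d,\flat}_E$. Its Fourier transform $G_E$ is perverse by
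Lemma~\ref{Lm_exact}. A nonzero perverse sheaf has a fibre of nonzero Euler
characteristic. So it suffices to show that the fibres of $G_E$ outside $Z_N$ have
Euler characteristic zero.

This statement, and $N(E)$, do not change when an $\ell$-adic local system is
replaced by the reduction of a lattice. So let $\kappa$ be finite. Then $(X,S,E)$ is
defined over a finitely generated $\Fp$-subalgebra of $k$, over which we may assume
the Swan conductors constant. By (\ref{Spr}) the formation of $G_E$ commutes with
base change, and the Euler characteristic of its fibres is a constructible function.
So we may assume that $k=\bar{\mathbb F}_p$, and that $X$, $E$ and the points of $S$
are defined over $\Fq$ with $q>2$.

At $z\in S$ the decomposition group acts on $E$ through a finite solvable group. By
the Fong-Swan theorem, the semisimplification of this representation lifts to a
$\Qlb$-representation of that finite group. Lemma~\ref{Lm_glob} now gives a
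geometrically irreducible $\Qlb$-local system $E'$ on $U$, defined over $\Fq$, with
determinant of finite order, whose reduction agrees with $E$ on every wild inertia
group. In particular $N(E')=N(E)$.

By Lemma~\ref{Lm_trace}, the trace function of $G_{E'}$ vanishes outside $Z_N$ over
every finite extension of $\Fq$. Hence its fibres there have Euler characteristic
zero. Each fibre of $G_E$ has the form $\RG_c(Z,G\otimes f^*\cL^d_E)$, where the
separated scheme $Z$, the complex $G$ and the map $f:Z\to\Sh^d$ do not depend on $E$.
We conclude by Lemma~\ref{Lm_Euler}.
\end{proof}

\para{3.4} {\it Proof of Proposition~\ref{Pp_descent}.}
Choose a set $S'$ of three points of $U$, and let $E^\circ$ be the restriction of $E$
to $U-S'$. By Lemma~\ref{Lm_level} with $\infty\in S'$, the complex $\cK_{E^\circ}$ has
level $N+5nS'$.

Stratify $\Sh^d$ by the length $j$ of the part supported on $S'$. This filters
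$\cK^d_E$ by complexes $K_j$. By (\ref{semismall}), $\cL^d_E$ lies in $\pD^{\le-j}$ on
the $j$-th stratum. So $K_j\in\pD^{\le-j}$ by Lemma~\ref{Lm_exact}.

The fibre of $K_j$ at $(L,s)$ is the integral of
$(\cK^{d-j}_{E^\circ})_{(L'',s)}\otimes(\cL^j_E)_{L/L''}$, up to a shift. It is taken
over those $L''\subset L$ that contain $s$ and have quotient of length $j$ supported
on $S'$. So the fibre of $\Four K_j$ at $\xi$ is an integral of the fibres of
$\Four\cK^{d-j}_{E^\circ}$ at the restrictions of $\xi$ to $\Hom(\Omega^{n-1},L'')$.
Since $L''\supset L(-jS')$, the complex $K_j$ has level $N+(5n+j)S'$. For $j\le i$
this applies over the locus in 1). Thus
$$
\Four\cK^d_E\in\pD^{<-i}\quad\text{outside }Z_{N+mS'},\qquad m=5n+i .
$$
The same holds for three other points $S''$. On our locus
$\HH^1(X,L\otimes\Omega^{1-n}(-N-mS'-mS''))=0$, which gives
$Z_{N+mS'}\cap Z_{N+mS''}=Z_N$. This proves 1).

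For 2), choose $\infty\in S$ and put $N^\flat=N+4n\infty$. The same argument applies
to $\cK^{d,\flat}_E$, with $N^\flat$ in place of $N$. For $i=0$ it shows that
$\Four\cK^{d,\flat}_E$ lies in $\pD^{<0}$ outside $Z_{N^\flat}$. Being perverse, it
vanishes there. So over the locus in 2), $\cK^d_E$ is the shifted pull-back of a
complex $A^d$ on $\cB^d_{N^\flat}$.

Let $\pi:\cB^d_{N^\flat}\to\cB^d_N$ be the projection. Then $C^d$ is the shifted
pull-back of the cone of $A^d\to\pi^!\pi_!A^d$. By Proposition~\ref{Pp_det}, the twist
$L\mapsto L(ax)$ identifies this cone with the one in degree $d+an$. Letting
$a\to\infty$ in 1), we find that it lies in $\pD^{<-i}$ for all $i$. So it is zero.
\qed

\para{3.5} Return to an arbitrary $\Lambda$. Fix $d\in\ZZ$ and $N\ge N(E)$ with
support $S$. Identify $\cB^d_N$ with $\cB^{d+an}_N$ by $L\mapsto L(ax)$. For large $a$
put
$$
K_a=\cK^{d+an}_E\otimes(\det E_x)^{-a},\qquad
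A_a=\varrho_!K_a[r_{d+an}]\in\D(\cB^d_N).
$$
The Gysin map of $\iota$ and the isomorphism $\alpha$ give
$\iota_*K_a[-n]\to K_{a+1}$, and hence $A_a\to A_{a+1}$.

\begin{Def}
Set $\Aut^d_E=\hocolim_aA_a$.
\end{Def}

This complex is extended by zero from $\Bun^d_{n,N}$, and its formation commutes with
extension of scalars. The functors $\HH^e$ are defined on $\cB_N$ by the formula of
Sect.~2.2.

Call a sequence of complexes on $\cB^d_N$, or on the stacks $\cM^{d+an}$,
{\it negligible} if over any quasi-compact open $O\subset\cB^d_N$, and for any $i$,
almost all its terms lie in $\pD^{<-i}$. By Proposition~\ref{Pp_descent}, the
adjunction maps
\begin{equation}\label{unit}
u_a:K_a\to\varrho^*A_a[r_{d+an}],
\end{equation}
which are defined over $O$ for large $a$, have negligible cones.

\begin{Pp}\label{Pp_Aut}
1) The maps $A_a\to\Aut^d_E$ have negligible cones. The complex $\Aut^d_E$ lies in
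$\pD^{\le0}$ and has constructible perverse cohomology sheaves.

\noindent
2) For $e\ge1$ there are isomorphisms
$\HH^e(\Aut^{d+e}_E)\iso\Aut^d_E\boxtimes E^{(e)}$. Over $e$ distinct points they are
the iterates of the one for $e=1$, so these iterates are $S_e$-equivariant.

\noindent
3) If $S\ne\emptyset$, then over each quasi-compact open substack $\Aut^d_E$ is
bounded, and $\cK^d_E\iso\varrho^*\Aut^d_E[r_d]$ for $d\ge0$.

\noindent
4) If $S=\emptyset$, $\kappa$ has characteristic zero and $E\otimes\kappa$ is
absolutely irreducible, then $\Aut_E$ is perverse, and $\Aut_{E\otimes\kappa}$ is the
eigensheaf of \cite{FGV}.
\end{Pp}
\begin{proof}
1) Applying $\iota^*[-n]$ to $u_{a+1}$ gives maps
$K_a\to\varrho^*A_{a+1}[r_{d+an}]$ with negligible cones. By naturality of the Gysin
map, they are the composites of $u_a$ with the transition maps. Over $O$ the map
$\varrho$ is smooth and surjective for large $a$. So the maps $A_a\to A_{a+1}$ have
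negligible cones. By Lemma~\ref{Lm_exact} and (P1), $A_a\in\pD^{\le0}$ over $O$ for
large $a$.

2) Among the sections of $L^+$, those of $L$ form the zero locus of a section of the
rank $e$ bundle $\Hom(\Omega^{n-1},L^+/L)$. Its Gysin map is a natural map
$$
\varrho_!\HH^e(K)[-2e]\to\HH^e(\varrho_!K).
$$
Over the $(\deg N)$-good locus it is an isomorphism when $K$ is a pull-back under
$\varrho$. Composing with $h^{-1}$, we get maps
$A^d_a\boxtimes E^{(e)}\to\HH^e(A^{d+e}_a)$. Their cones are negligible by (\ref{unit})
and (P1). They commute with the transition maps, because $h$ commutes with $\alpha$
and Gysin maps are transitive. So they induce an isomorphism of colimits. The induced
map is unique, since after truncation and restriction to a quasi-compact open substack
all the $\Hom$ groups have finite length. The claim about iterates follows from the
same claim for $h$, which holds by Lemma~\ref{Lm_rigid}.

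3) Over $O$, the maps $u_a$ are now isomorphisms for large $a$. By the proof of 1), so
are the transition maps. Restrict $u_a$ to $\cM^d$ using $\alpha$.

4) By \cite{FGV} and \cite{G1} (by class field theory if $n=1$), the complex
$K_a\otimes\kappa$ is, over $O$ and for large $a$, the shifted pull-back of their
perverse eigensheaf away from the zero section $s=0$. The contribution of the zero
section to $A_a$ is negligible. This gives the claim for $E\otimes\kappa$, and
perversity for $E$ follows.
\end{proof}

\section{Functions on $\Isom(E_2,E_1)$ and deformations of local systems}

4.1 Let $E_1,E_2$ be local systems of rank $n$. Put
$$
F=\HOM(E_1,E_2),\qquad M=\RG_c(U,F)[2],\qquad
\delta=\det E_{1,x}^*\otimes\det E_{2,x}.
$$
The complex $M$ is perfect of amplitude $[-2,0]$, and it is dual to
$\RG(U,\HOM(E_2,E_1))$. So the derived symmetric algebra $\bigoplus_d\Sym^dM$ is the
algebra of functions on the derived scheme of homomorphisms $E_2\to E_1$. Evaluation
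at $x$ is dual to the Gysin map $F_x\to M$. The determinant at $x$ is a map
$\det:\delta\to\Sym^nF_x\to\Sym^nM$, and $\Isom(E_2,E_1)$ is its nonvanishing locus.
Thus
\begin{equation}\label{OIsom}
\cO(\Isom(E_2,E_1))_d=\hocolim_a\ \Sym^{d+an}M\otimes\delta^{-a},
\end{equation}
with multiplication by $\det$ as transition maps.

\para{4.2} Let $G$ be a bounded complex of flat $\Lambda$-sheaves on $U$ in degrees
$\ge0$. Deligne's symmetric K\"unneth formula \cite[5.5.21]{De} is a natural isomorphism
$$
\RG_c(U^{(d)},\on{L}\Gamma^d_{\rm ext}G)\iso\on{L}\Gamma^d\,\RG_c(U,G).
$$
Here $\Gamma^d$ is the divided power, and $\on{L}\Gamma^d_{\rm ext}F=F^{(d)}$. In
characteristic zero this is the usual K\"unneth formula. We also use the multiplicative
d\'ecalage isomorphism $\on{L}\Gamma^d(M[-2])\iso\Sym^dM[-2d]$. It is proved for
connective complexes in \cite[I.4.3.2]{I1}, and extends to perfect complexes because both
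sides are polynomial functors (cf.\ \cite[\S3]{BM}). Together they give
\begin{equation}\label{Kunneth}
\RG_c(U^{(d)},F^{(d)})[2d]\iso\Sym^dM .
\end{equation}
Let $i_x:U^{(d)}\to U^{(d+n)}$ add the divisor $nx$.

\begin{Lm}\label{Lm_scalar}
Fix $d$. Suppose given, for all $\Lambda,E_1,E_2$, a map
$\gamma:i_{x*}F^{(d)}\otimes\delta\to F^{(d+n)}[2n]$, local in $E_1,E_2$ and compatible
with extension of scalars. Then there is $c\in\go$ such that the induced map
$\Sym^dM\otimes\delta\to\Sym^{d+n}M$ is always multiplication by $c\cdot\det$.
\end{Lm}
\begin{proof}
By (\ref{Spr}), $F^{(d+n)}$ is locally a sum of finite direct images of constant sheaves
on smooth varieties. So $\Ext^j(G,F^{(d+n)})=0$ for $j\le2n$ when $G$ is a sheaf
supported in codimension $>n$. Hence $\gamma$ is determined by its restriction to the
reduced divisors $D$ not containing $x$.

There $\gamma$ is a map of local systems
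$F^{(d)}\otimes\delta\to F^{(d)}\otimes\Sym^nF_x$, because the $!$-fibre of $F^{(n)}$ at
$nx$ is $\Sym^nF_x[-2n]$. By locality, its fibre at $D$ is given by a universal matrix,
which commutes with $\prod_{z\in D+x}\GL(E_{1,z})\times\GL(E_{2,z})$. As this holds for
all $\Lambda$, it commutes with the formal group, hence with the group scheme. The
invariant endomorphisms of $F_z$ are scalars. A polynomial $f$ on matrices with
$f(AB)=\det(A)f(B)$ is a multiple of $\det$. So the fibre is
$c(\gamma)\,\on{id}\otimes\det$ with $c(\gamma)\in\go$, and $c(\gamma)$ determines
$\gamma$.

Apply $\on{L}\Gamma^{d+n}_{\rm ext}$ to the map $F\oplus x_*F_x[-2]\to F$ given by the
identity and the Gysin map, and take the component of bidegree $(d,n)$. Composing with
$\delta\to\Sym^nF_x$, we get a family $\gamma_0$ as in the lemma. By naturality of the
K\"unneth formula, it induces multiplication by $\det$. For trivial $E_i$ over $\kappa$
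this is nonzero on $\HH^0$. So $c(\gamma_0)$ is a unit, and
$\gamma=c(\gamma)c(\gamma_0)^{-1}\gamma_0$.
\end{proof}

\para{4.3} Let $E_0$ be a $\kappa$-local system of rank $n$ on $U$ with
$\End E_0=\kappa$. It may be reducible. By Schlessinger's criterion (cf.\
\cite[3.1]{Ly2}) it has a universal deformation ring $R$ over $\go$. This is a power
series ring in $r=\dim\HH^1(U,\END E_0)$ variables. Indeed, if $S\ne\emptyset$ the
obstruction group vanishes. If $S=\emptyset$, the trace identifies it with
$\HH^2(X,\kappa)$, and the obstruction with that for $\det E_0$, which is zero.

Put $\cR=R\Cotimes_{\go}R$, with maximal ideal $\gm$, and view $R$ as an $\cR$-module
through the diagonal. Let $E_1,E_2$ be the two pull-backs of the universal deformation
to $\cR$. Cohomology groups over $\cR$ mean the projective limits of those over the
rings $\cR/\gm^j$. The next argument follows \cite[3.3]{Ly2}.

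\begin{Pp}\label{Pp_def}
For every $d$, the $\cR$-module $\HH^i(\cO(\Isom(E_2,E_1))_d)$ is isomorphic to $R$ if
$i=0$, or if $S=\emptyset$ and $i$ is even and negative. It is zero otherwise.
\end{Pp}
\begin{proof}
The minimal models of $M$ over the rings $\cR/\gm^j$ form a complex
$M^{-2}\to M^{-1}\to M^0$ of free $\cR$-modules. Here $M^0=\cR$, and $M^{-1}$ has rank
$r$. The module $M^{-2}$ has rank one if $S=\emptyset$, and is zero otherwise.

Let $J\subset\cR$ be the image of $M^{-1}$. It vanishes in an Artin quotient of $\cR$ if
and only if the identity of $E_0$ lifts to a map $E_2\to E_1$ over that quotient. By the
universal property of $R$, then, $J$ is the ideal of the diagonal. This has height $r$,
so its $r$ generators form a regular sequence. Put $W=(M^{-1}\to M^0)$. For $e\ge r$ the
complex $\Sym^eW$ is the Koszul complex of this sequence, so it is $R$.

If $S\ne\emptyset$ then $M=W$. If $S=\emptyset$, then $\Sym^eM$ has a filtration with
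graded pieces
$$
\Sym^{e-b}W\otimes\Sym^b(\cR[2])=\Sym^{e-b}W[2b],\qquad 0\le b\le e .
$$
The element $\det$ lies in $\Sym^nM^0=\cR$. It is a unit, because the identity of $E_0$
is invertible. So in any bounded range of degrees the system (\ref{OIsom}) is stationary,
with the stated cohomology. By the Artin-Rees lemma, the cohomology of a perfect complex
over $\cR$ is the limit of that of its reductions.
\end{proof}

\section{Main Global Theorem}

5.1 We can now state the result.

\begin{MGTh}
Let $\Lambda$ be a coefficient ring, and $E_1,E_2$ any $\Lambda$-local systems of rank $n$
on $U=X-S$. Let $N$ be a divisor with support $S$ such that $N\ge N(E_1)$ and
$N\ge N(E_2)$. Then for every $d\in\ZZ$ there is an isomorphism in the derived category
of $\Lambda$-modules
$$
\RG_c(\Bun^d_{n,N},\ \Aut^d_{E_1^*}\otimes\Aut^d_{E_2})\iso\cO(\Isom(E_2,E_1))_d .
$$
On cohomology groups it is compatible with isomorphisms of the $E_i$ and with extension of
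scalars.
\end{MGTh}

Taking $E_1=E_2=E$, we see that $\Aut^d_E\ne0$ for every $E$ and $d$.

Let $\mathfrak r:\Bun_n\to\Bunb_n$ be the $\Gm$-gerbe of \cite[2.5]{Ly2}. Since $\Gm$ is
connected, perverse sheaves descend along $\mathfrak r$. When $S=\emptyset$ and $\Aut_E$ is
perverse, define $\Autb_E$ by $\Aut_E=\mathfrak r^*\Autb_E[-1]$.

\begin{Cor}\label{Cor_def}
In the situation of Sect.~4.3, with $\kappa$ finite or $\ell$-adic, put
$\Pi^i=\HH^i_c(\Bun^d_{n,N},\Aut^d_{E_1^*}\otimes\Aut^d_{E_2})$.

\noindent
1) If $S\ne\emptyset$, then $\Pi^0\iso R$ and $\Pi^i=0$ for $i\ne0$.

\noindent
2) If $S=\emptyset$, then $\Pi^i\iso R$ for even $i\le0$, and $\Pi^i=0$ otherwise.

\noindent
3) Let $S=\emptyset$, let $n$ be invertible in $\kappa$, and let $\Aut_{E_0}$ and
$\Aut_{E_0^*}$ be perverse. Then
$\HH^i_c(\Bunb^d_n,\Autb^d_{E_1^*}\otimes\Autb^d_{E_2})$ is $R$ for $i=0$ and zero for
$i\ne0$. This applies to every absolutely irreducible $\ell$-adic $E_0$ on $X$.
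\end{Cor}
\begin{proof}
Parts 1) and 2) follow from the theorem and Proposition~\ref{Pp_def}. In 3), the sheaves
$\Aut_{E_1^*}$ and $\Aut_{E_2}$ are perverse over each $\cR/\gm^j$. Scalars act on the line
bundle $\det L_x$ with weight $n$. So the powers of its Chern class give an isomorphism
$\mathfrak r_!\Lambda[-2]\iso\bigoplus_{b\ge0}\Lambda[2b]$. Hence
$\Pi^i=\bigoplus_{b\ge0}\underline\Pi^{i+2b}$, where $\underline\Pi^i$ are the groups in
3). By 2), $\underline\Pi^0=R$, and $\underline\Pi^i=0$ for odd or positive $i$. Since the
module $R$ is indecomposable, the remaining groups vanish too. The last claim is
Proposition~\ref{Pp_Aut},~4).
\end{proof}

\para{5.2} We turn to the proof of the theorem. Changing $d$ by $n$ twists both sides by
$\delta$, so assume $0\le d<n$. Write $K_{1,a},A_{1,a}$ and $K_{2,a},A_{2,a}$ for the
complexes of Sect.~3.5 attached to $E_1^*$ and $E_2$. For an open $O\subset\cB^d_N$ put
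$$
\Pi_a(O)=\RG_c(\varrho^{-1}O,\ K_{1,a}\otimes K_{2,a}),\qquad \Pi_a=\Pi_a(\cB^d_N).
$$
The isomorphism $\alpha\otimes\alpha$ and the Gysin map of $\iota$ give maps
$\tau_a:\Pi_a(O)\to\Pi_{a+1}(O)$.

\begin{Lm}\label{Lm_limit}
The left hand side of the theorem is $\hocolim_a\Pi_a$. If $O$ is quasi-compact, then
$\tau_a$ is bijective on $\HH^0(\Pi_a(O))$ for large $a$.
\end{Lm}
\begin{proof}
Let $O$ be quasi-compact and $a$ large. Then $\varrho$ is a torsor under a vector bundle
over $O$, and the Gysin map of its diagonal gives
$$
\Pi_a(O)\to\RG_c(O,A_{1,a}\otimes A_{2,a}).
$$
These maps commute with the transition maps, by transitivity, and with enlarging $O$. They
are also obtained by tensoring the map (\ref{unit}) for $E_2$ with $K_{1,a}$. We have
$K_{1,a}\in\pD^{\le0}$ over $O$. So by (P2) they are isomorphisms in any given degree for
large $a$. By Proposition~\ref{Pp_Aut},~1) and (P2), the same holds for the maps from
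their targets to $\RG_c(O,\Aut^d_{E_1^*}\otimes\Aut^d_{E_2})$. This proves the second
claim. The first follows by passing to the colimit over $O$.
\end{proof}

\para{5.3} By Corollary~\ref{Cor_RS} and (\ref{Kunneth}), we have
$\Pi_a\iso\Sym^{d+an}M\otimes\delta^{-a}$. The definition of $\tau_a$ makes sense for the
complexes $\wt\cK$. So $\tau_a$ is induced by a map $\gamma$ as in Lemma~\ref{Lm_scalar}.
Therefore
\begin{equation}\label{ca}
\tau_a=c_a\cdot\det\quad\text{on }\Pi_a,
\end{equation}
where $c_a\in\go$ does not depend on $\Lambda,E_1,E_2$.

\begin{Lm}\label{Lm_unit}
The constant $c_a$ is a unit for all large $a$.
\end{Lm}
\begin{proof}
Take $\Lambda=\kappa$ and $E_1=E_2=\kappa^n$. We must show that $\tau_a\ne0$ on $\Pi_a$.
Let $O\subset\cB^d_N$ be a quasi-compact open substack containing all $(L,v)$ with $L$ in
the image of $\cQ^d$. By the second claim of Lemma~\ref{Lm_limit}, it suffices to show that
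$\HH^0(\Pi_a(O))\to\HH^0(\Pi_a)$ is nonzero for all $a\ge1$.

Put $e=d+an$ and $\cL=\cL^e_{\kappa^n}$, and let $t$ be a coordinate at $x$. Let
$Z\subset\Sh_{ex}$ be the closed locus where $T/t^aT$ has length $\ge an$, and put
$P=\cL|_Z[-2e]$. If $L/L'\in Z$, then $L'\subset L(-ax)$, because $L/L'$ has at most $n$
generators. So $\cK(P)$ is extended by zero from $\varrho^{-1}O$.

We claim that $\HH^0_c(\Sh^e,P\otimes\cL)\ne0$. This is the cohomology in degree $-2e$ of
the stack of pairs of $n$-step flags over $Z$. By (\ref{St}) that stack has dimension
$\le-e$, and we need equality. Let $T\in Z$ have type $\lambda_1\ge\dots\ge\lambda_n$ with
$\lambda_i\in\{a,a+1\}$. The kernels of the surjections $T\to k[t]/t^{\lambda_n}$ form a
family of dimension $(n-1)\lambda_n$, and the generic one has type
$(\lambda_1,\dots,\lambda_{n-1})$. Iterating, we get a family of flags of dimension
$m=\sum(i-1)\lambda_i$. Since $\dim\Aut T=e+2m$, the claim follows.

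Next, $r_P$ is onto in degree zero. Indeed, for $P'=\cL|_{\Sh_{ex}}[-2e]$ the map $r_{P'}$
is bijective in degree zero by Corollary~\ref{Cor_RS}. The restriction
$\HH^0_c(P'\otimes\cL)\to\HH^0_c(P\otimes\cL)$ is onto by (\ref{St}), and $r_P$ is natural
in $P$.

The sheaf $\cL$ is self-dual. So a nonzero linear form on $\HH^0_c(P\otimes\cL)$ comes from
a map $P\to\cL$, and factors through $\HH^0_c(\cL\otimes\cL)$. By naturality and
surjectivity of $r_P$, the induced map
$\HH^0\langle\cK(P),\cK(\cL)\rangle\to\HH^0(\Pi_a)$ is nonzero. It factors through
$\HH^0(\Pi_a(O))$.
\end{proof}

\begin{proof}[Proof of Main Global Theorem]
By (\ref{ca}) and Lemma~\ref{Lm_unit}, after rescaling its terms by units of $\go$, the
system $(\Pi_a,\tau_a)$ agrees for large $a$ with the system in (\ref{OIsom}). These units
do not depend on $\Lambda,E_1,E_2$. It remains to apply Lemma~\ref{Lm_limit}.
\end{proof}

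\appendix
\section{Some automorphic forms}

Let $\sN\subset\sP\subset\GL_n$ be the upper unipotent subgroup and the subgroup with last
row $(0,\dots,0,1)$. Consider first a local field with ring of integers $O$, uniformizer
$\varpi$, and an additive character $\psi$ of conductor $O$. Let $\Gamma(m)\subset\GL_n(O)$
be the principal congruence subgroup, and $\Gamma_1(m)=\sP(O)\Gamma(m)$.

\begin{LmA}\label{Lm_vectors}
Let $\pi$ be an irreducible generic representation of $\GL_n$, with conductor exponent $c$
and $L$-factor of degree $r$. Put $m=c+r$, and assume $m\ge1$.

\noindent
1) There is a Whittaker function $W^0$ of $\pi$, fixed by $\Gamma_1(m)$, with $W^0(1)=1$,
whose restriction to $\sP$ is supported on $\sN\,\sP(O)$.

\noindent
2) Let $w$ be an $(\sN,\psi)$-equivariant function on $\sP$, supported on $\sN\,\sP(O)$ and
right invariant under $\sP\cap\Gamma(1)$. Then $w$ is the restriction of a Whittaker
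function of $\pi$ fixed by $\Gamma(m+4n)$.
\end{LmA}
\begin{proof}
1) For a $\sP(O)$-invariant $W$, let $\Psi(W)$ be its formal Rankin-Selberg integral against
the spherical Whittaker function of $\GL_{n-1}$ with parameters $X_1,\dots,X_{n-1}$. It
determines $W|_{\sP}$, by linear independence of Schur polynomials. By \cite{JPSS} there is
a vector $W^{\rm ess}$, fixed by $\Gamma_1(c)$, with
$\Psi(W^{\rm ess})=\prod_{i\le r,\,j}(1-a_iX_j)^{-1}$, where the $a_i$ are the inverse roots
of the $L$-factor.

The polynomial $\prod(1-a_iX_j)$ is the suitably normalized Satake transform of a spherical
function $f$ on $\GL_{n-1}$, supported where $h$ and $\varpi^rh^{-1}$ are integral. Put
$W^0=\int f(h)\pi(h)^{-1}W^{\rm ess}\,dh$. Then $\Psi(W^0)=1$, and $W^0$ is fixed by
$\GL_{n-1}(O)$. Conjugation by such an $h$ keeps the last column integral, fixes the corner
entry, and lowers valuations in the last row by at most $r$. By the Iwahori factorization,
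$W^0$ is fixed by $\Gamma_1(m)$.

2) We use Howe's vectors. Let $J$ be the group of $g\in\sP$ with
$(g-1)_{ij}\in\varpi^{1+2(i-j)}O$. It has the character $\theta(g)=\psi(\sum g_{i,i+1})$,
and $J=(J\cap\sN)J^-$ with $J^-\subset\Gamma(1)$ lower triangular. The function
$$
W^1=\int_{J\cap\sN}\theta(u)^{-1}\pi(u)W^0\,du
$$
is $(J,\theta)$-equivariant and nonzero at $1$. It is fixed by $\Gamma(m+4n)$, since
$u^{\pm1}$ has poles of order $<2n$.

Its restriction to $\sP$ is supported on $\sN J$. Indeed, let $W^1(g)\ne0$ with
$g\in\GL_{n-1}$. Equivariance under the last column of $J$ forces the last row of $g$ to
satisfy the congruences defining $J$. So modulo $J^-$ we may assume that this row is
$(0,\dots,0,1)$, and continue by induction.

The average of $W^1$ over $\sP\cap\Gamma(1)$ is nonzero at $1$, and on $\sP$ it is supported
on $\sN(\sP\cap\Gamma(1))$. Its $\sP(O)$-translates span all the functions $w$. They are
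fixed by the normal subgroup $\Gamma(m+4n)$.
\end{proof}

Now let $X$ and the points of $S$ be defined over $\Fq$, with function field $\bF$. By
\cite[VI.9, VII.5]{Lf}, irreducible $\Qlb$-local systems of rank $n$ with determinant of
finite order correspond bijectively to cuspidal representations of $\GL_n$ over $\bF$ with
central character of finite order. The bijection is compatible at every place with the local
correspondence \cite{LRS}, and so with $L$-factors and conductors.

\begin{LmA}\label{Lm_trace}
Let $\infty\in S$. Let $E'$ be a geometrically irreducible $\Qlb$-local system of rank $n$ on
$U$, defined over $\Fq$, with determinant of finite order. Over every finite extension of
$\Fq$, the trace of Frobenius on $\cK^{d,\flat}_{E'}$ at $(L,s,\gf)$ depends on $s$ only
modulo $N(E')+4n\infty$.
\end{LmA}
\begin{proof}
The hypotheses are stable under extension of $\Fq$, so work over $\Fq$. The trace is zero if
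$s$ has a zero in $S$ or $s(\infty)\in\gf_{n-1}$. Otherwise choose a generic basis of $L$
containing $s$. Choose also local bases which contain $s$ at the points of $S$, and whose
other vectors are adapted to $\gf$ at $\infty$. The dual bases give an adelic matrix $g$ with
$g_z\in\sP$ for $z\in S$.

Group the points of the fibre of $\cQ^{d,\flat}$ by their Whittaker data. The trace becomes,
up to a constant,
$$
\sum_{\gamma\in\sN(\bF)\backslash\sP(\bF)}\ \prod_zw_z(\gamma g_z).
$$
For $z\in U$, the local calculation of \cite{FGKV} identifies $w_z$ with the spherical
Whittaker function of $\pi_z$. Here $\pi$ is the cuspidal representation attached to $E'$, up
to duality and an unramified twist, neither of which affects $c$ or $r$.

For $z\in S$ we have $L'=L$ at $z$. So $w_z=W^0|_{\sP}$ for $z\ne\infty$, and $w_\infty$ is
as in Lemma~\ref{Lm_vectors},~2). Moreover $c+r=n+\Sw_zE'$. Extend these $w_z$ to Whittaker
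functions by that lemma. The sum is then the Fourier expansion \cite{Sh} of a cusp form in
$\pi$. So it is invariant under $\GL_n(\bF)$ on the left, and on the right under the groups of
Lemma~\ref{Lm_vectors} and $\prod_{z\in U}\GL_n(O_z)$. Two sections congruent modulo
$N(E')+4n\infty$ give matrices in the same double coset.
\end{proof}

The last lemma is the usual argument with Poincar\'e series (cf.\ \cite{GL}).

\begin{LmA}\label{Lm_glob}
Let $q>2$, and let $z_0,z_1,z_2$ be distinct points of $S$. For each other $z\in S$, let
$\rho_z$ be an $n$-dimensional $\Qlb$-representation of the decomposition group with finite
image. Then there is a local system $E'$ as in Lemma~\ref{Lm_trace}, tame at $z_0,z_1,z_2$,
and isomorphic to $\rho_z$ on the wild inertia group at each other $z\in S$.
\end{LmA}
\begin{proof}
By \cite{BK}, each Bernstein component of $\GL_n$ has a type. So there is an idempotent
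function, supported on $\GL_n(O_z)$ and nonzero at $1$, which acts nontrivially exactly on the
irreducible representations of that component. Let $f_z$ be this idempotent for the component
of $\rho_z$. At $z_0$ use a supercuspidal component of depth zero. At $z_1$ use the principal
series component of $(\chi,1,\dots,1)$, with $\chi$ a nontrivial character of $\Fq^*$. At $z_2$
take the idempotent of $\Gamma(1)$, and at $z\in U$ that of $\GL_n(O_z)$.

Put $f=\bigotimes f_z$, and let $b$ be an idele of positive degree. Consider
$$
\Phi(g)=\sum_{\gamma\in\GL_n(\bF)b^{\ZZ}}f((\gamma g)^{-1}).
$$
An element $\gamma$ contributing to $\Phi(1)$ is a constant matrix congruent to $1$ at $z_2$.
So $\Phi(1)=f(1)\ne0$. The function $\Phi$ is fixed by $f$, and is cuspidal because of
$f_{z_0}$. Hence $f$ acts nontrivially on some cuspidal representation on which $b$ is trivial.

The corresponding irreducible local system $E'$ has the required ramification. The character
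$\chi$ occurs once in its restriction to inertia at $z_1$, and $z_1$ is rational. So the
geometric constituent containing $\chi$ occurs once and is fixed by Frobenius. Thus $E'$ is
geometrically irreducible.
\end{proof}

\section{Euler characteristics}

We recall Deligne's formula (\cite[\S2]{I2}, cf.\ \cite{SY}). Let $\kappa$ be finite. Let
$Z'\to Z$ be an \'etale Galois cover of normal separated varieties with group $H$, and
$\bar Z'$ an equivariant normal compactification. For a $\kappa$-representation $V$ of $H$,
$$
\chi_c(Z,V)=\frac1{|H|}\sum_h\on{tr}(h,\HH^*_c(Z',\Ql))\on{Br}(h,V).
$$
Here $\on{Br}$ is the Brauer trace, and $h$ runs through the elements of $p$-power order that
have a fixed point on $\bar Z'$.

\begin{LmA}\label{Lm_Euler}
Let $\kappa$ be finite, and let $E,E'$ be $\kappa$-local systems of rank $n$ on $U$ that are
isomorphic on each wild inertia group. Let $Z$ be a separated scheme of finite type,
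$f:Z\to\Sh^d$ a map, and $G$ a constructible complex on $Z$. Then
$\chi_c(Z,G\otimes f^*\cL^d_E)=\chi_c(Z,G\otimes f^*\cL^d_{E'})$.
\end{LmA}
\begin{proof}
Choose a Galois cover $Y\to U$ with group $\Gamma$ such that $E,E'$ come from representations
$\rho,\rho'$ of $\Gamma$. Let $\bar Y$ be its smooth completion. After stratifying $Z$ and
passing to radicial covers, we may assume the following: $Z$ is normal and connected, the
support of the torsion sheaf is finite \'etale of degree $m$ over $Z$, and the cohomology sheaves
of $G\otimes f^*\cL^d_{\kappa^n}$ are smooth.

Choose $Z'\to Z$ trivializing these sheaves, over which the support is given by $m$ sections
lifted to $Y$. We get a homomorphism $H\to\Gamma^m\rtimes S_m$, with components $\gamma_i(h)$,
and an equivariant map $Z'\to Y^m$. Choose $\bar Z'$ mapping to $\bar Y^m$.

Let $V$ be the fibre of one of the cohomology sheaves above. Since Laumon's sheaf is local in
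$E$, the group $\GL_n(\kappa)^m\rtimes H$ acts on $V$. The corresponding cohomology sheaf of
$G\otimes f^*\cL^d_E$ is $V$, with $h$ acting by
$(\rho(\gamma_1(h)),\dots,\rho(\gamma_m(h));h)$. The same holds for $E'$.

Let $h$ occur in Deligne's formula. The product of the $\gamma_i(h)$ along any cycle of its
permutation has $p$-power order and fixes a point of $\bar Y$. So it lies in a wild inertia
group, and its images under $\rho$ and $\rho'$ are conjugate. It follows that the two elements of
$\GL_n(\kappa)^m\rtimes H$ are conjugate under $\GL_n(\kappa)^m$. Their Brauer traces on $V$
therefore agree.
\end{proof}

\end{document}
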